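\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{frontmatter}
\title{Modular Characterization of Percolation Crossing Probabilities in Rectangles and Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The derivatives of the horizontal and horizontal-vertical crossing probabilities of critical 2-D percolation on a rectangle form a vector modular form, and modular behavior is known to determine the first of them. We extend this determination in two directions. On the rectangle, symmetry and the evenness of one conformal block fix Watts' formula and the mean number of crossing clusters, up to two trivial alternatives. No exponent, amplitude or growth condition is supplied. For a polygon with any even number of sides, the crossing probabilities are the only conformally invariant functions that sum to one, continue analytically in one variable, and split into even conformal blocks when neighboring corners meet. No differential equation is assumed, and the exponent $1/3$ is a conclusion. The proof finds all vector modular forms with the transformation law of multiple SLE$_\kappa$, for $0<\kappa<8$ with $8/\kappa$ not an integer.
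\end{abstract}
\end{frontmatter}

\section{Introduction}

Crossing probabilities are among the few quantities in critical percolation that are known exactly. On a rectangle, the horizontal probability was found by Cardy [1] and the horizontal-vertical probability by Watts [2]. Both formulas came from differential equations of conformal field theory, and both were later proved [3],[4]. Kleban [5] observed that their derivatives make up a vector modular form, with components $f_1=\eta^4$ and a ``second order'' form $f_2$. He announced that $f_1$ follows from the assumption of a single conformal block, and asked whether $f_2$ can be derived from $f_1$ and physical conditions.

Kleban and Zagier [6] proved that duality and the evenness of a conformal block characterize Cardy's formula. For Watts' formula they needed a growth condition, and obtained a family with one undetermined exponent. Diamantis and Kleban [7] characterized three related crossing densities, given their exponents and their behavior at the cusps. Recently Strouse [8] treated Cardy's formula on the $60^\circ$ parallelogram. These characterizations all concern four marked points, where there is one modulus and the classical theory of modular forms applies. We know of none for more than four.

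Here we remove the free exponent in Watts' case, and then the restriction to four points. Section 2 reviews the crossing probabilities. In Section 3 we derive Watts' formula (Theorem 1), define modular forms for polygons, and state the characterization of polygon crossing probabilities (Theorem 2) and the classification on which it rests (Theorem 3). Section 4 sets up the main tool, the Knizhnik--Zamolodchikov equation. Section 5 completes the proofs. As in [6], the theorems characterize functions. To identify these with limits of lattice probabilities we use the known convergence results.

\section{Crossing Probabilities}

We begin with a rectangle of aspect ratio $r$. Put $\tau=ir$ and $\hat q=e^{\pi i\tau}$. The cross-ratio of the corners is the modular function $\lambda(\tau)=16\hat q+\cdots$, which satisfies
\begin{equation}\label{lam}
\lambda(-1/\tau)=1-\lambda(\tau),\qquad \lambda(\tau+1)=\frac{\lambda(\tau)}{\lambda(\tau)-1}.
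\end{equation}
Let $\Pi_h$ and $\Pi_{hv}$ be the horizontal and horizontal-vertical crossing probabilities, and put $\Pi_{h\bar v}=\Pi_h-\Pi_{hv}$. In integral form [6], the formulas of Cardy and Watts read
\begin{align}
\Pi_h&=\frac{2\pi}{\sqrt3\,\Gamma(1/3)^3}\int_0^\lambda (t(1-t))^{-2/3}\,dt,\label{cardy}\\
\Pi_{h\bar v}&=\frac1{\sqrt3\,\pi}\int_0^\lambda (t(1-t))^{-2/3}\int_0^t(u(1-u))^{-1/3}\,du\,dt.\label{watts}
\end{align}
They obey $\Pi_h(1/r)=1-\Pi_h(r)$ and $\Pi_{hv}(1/r)=\Pi_{hv}(r)$. The $r$-derivative of $\Pi_h$ is proportional to $f_1=\eta(\tau)^4$ [9], and that of $\Pi_{h\bar v}$ to $f_2$ [5],[6]. The mean number $\mathcal N_h$ of horizontally crossing clusters satisfies [10]--[12]
\begin{equation}\label{mean}
2(\mathcal N_h-\Pi_h)=-\frac{\sqrt3}{2\pi}\log(1-\lambda)-\Pi_{h\bar v}.
\end{equation}

Next consider a polygon whose $2N$ sides are alternately open and closed. We map it to the upper half plane, so that its corners give a point of
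$$X_N=\{x\in\mathbb R^{2N}:x_1<\dots<x_{2N}\}.$$
The $N$ interfaces starting at the corners pair them without crossing. Such a pairing $\alpha$ is a {\it link pattern}. The number of link patterns is the Catalan number $C_N$, and the crossing probabilities of the polygon are the probabilities of these patterns. For $N=2$ they are $\Pi_h$ and $1-\Pi_h$.

These probabilities belong to a family with a parameter $0<\kappa<8$. Write
$$a=\frac2\kappa,\qquad h=\frac{6-\kappa}{2\kappa}=\frac{3a-1}2,\qquad n=-2\cos2\pi a .$$
A function $F$ on $X_N$ has {\it weight} $w$ if
$$F(x)=\prod_j\varphi'(x_j)^w\,F(\varphi(x_1),\dots,\varphi(x_{2N}))$$
for all $\varphi\in PSL_2(\mathbb R)$ with $\varphi(x_1)<\dots<\varphi(x_{2N})$. Let $\mathcal S_N$ be the space of smooth functions of weight $h$ that satisfy
\begin{equation}\label{bpz}
\Big[\frac\kappa2\partial_j^2+\sum_{k\ne j}\Big(\frac{2\,\partial_k}{x_k-x_j}-\frac{2h}{(x_k-x_j)^2}\Big)\Big]F=0,\qquad 1\le j\le 2N,
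\end{equation}
and are bounded by a constant times a power of $\prod_{j<k}\max(x_k-x_j,(x_k-x_j)^{-1})$. We use two known results.

(A) The space $\mathcal S_N$ has dimension $C_N$ [13]. It has a basis $Z_\alpha$, the pure partition functions of multiple SLE$_\kappa$ [13]--[16], with $Z_\emptyset=1$ and
\begin{equation}\label{asy}
\lim_{x_j,x_{j+1}\to m}(x_{j+1}-x_j)^{2h}Z_\alpha=
\begin{cases}Z_{\alpha\setminus\{j,j+1\}}&\text{if }\{j,j+1\}\in\alpha,\\0&\text{otherwise,}\end{cases}
\end{equation}
for $1\le j<2N$ and $x_{j-1}<m<x_{j+2}$. On the right, $x_j$ and $x_{j+1}$ are omitted.

(B) For critical site percolation on the triangular lattice, the probability of the pattern $\alpha$ converges to $Z_\alpha$ with $\kappa=6$ ([17], Theorem B.1). In particular these functions sum to one.

It is convenient to collect the $Z_\alpha$ into a vector $Z=\sum_\alpha Z_\alpha\,\alpha$ in the complex vector space $M_N$ with the link patterns as basis. The Temperley--Lieb operators $e_i$, $1\le i<2N$, act on $M_N$ as follows. If $\{i,i+1\}\in\alpha$, then $e_i\alpha=n\alpha$. Otherwise $e_i$ replaces the links $\{i,k\},\{i+1,l\}$ by $\{i,i+1\},\{k,l\}$. Thus $e_i^2=ne_i$. For percolation, $h=0$ and $n=1$.

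\section{Modular Forms}

Following [6], an {\it even conformal block of dimension} $\beta\in\mathbb R$ is a series $\hat q^{\,\beta}\sum_{k\ge0}b_k\hat q^{\,2k}$, with $b_0\neq0$, that converges for all $r>0$. It is holomorphic for $\operatorname{Im}\tau>0$, and is multiplied by $e^{\pi i\beta}$ under $T:\tau\mapsto\tau+1$. Cardy's function is such a block, with $\beta=1/3$.

Watts' function is not an even block. However, in [5] $f_2$ is split into a theta function and an even series $f_W$, and by Eq.~(\ref{mean}) the even series corresponds to $\mathcal N_h-\Pi_h$. We now show that the existence of such a splitting determines everything else.

\medskip\noindent{\bf Theorem 1.} {\it Let $G$ be a function of $r>0$ and $c$ a constant such that

{\rm(a)} $\Pi_h-G$ is invariant under $r\mapsto1/r$;

{\rm(b)} $D=-c\log(1-\lambda)-G$ is an even conformal block of some dimension $\beta>0$.

\noindent Then $(G,c,\beta)$ is one of
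$$\Big(\Pi_h,\,0,\,\frac13\Big),\qquad\Big(\Pi_h^2,\,0,\,\frac23\Big),\qquad\Big(\Pi_{h\bar v},\,\frac{\sqrt3}{2\pi},\,2\Big),$$
and all three occur.}

\medskip
The first solution has no simultaneous crossings, and in the second the two directions are independent. Both have $D<0$. So if $c\ne0$, or if $D$ is nonnegative as it is in Eq.~(\ref{mean}), we obtain Watts' formula and the mean number of clusters, including the constant $\sqrt3/2\pi$. In Theorem 3 of [6], the place of (b) is taken by a block with coefficients of polynomial growth, and the exponent remains free.

\medskip\noindent{\it Proof.} Let $u=\log\lambda$ and $w=\log(1-\lambda)$, holomorphic in the upper half plane and real for $\tau=ir$. By Eq.~(\ref{lam}), $S:\tau\mapsto-1/\tau$ exchanges $u$ and $w$, while $w\circ T=-w$ and $u\circ T=u-w+\pi i$. Put $\zeta=e^{\pi i/3}$ and $B=e^{\pi i\beta}$. By analytic continuation, the hypotheses give
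\begin{equation}\label{DS}
D\circ S=D+2\Pi_h-1+c(w-u),\qquad D\circ T=BD .
\end{equation}
The map $U=ST$ has order three, and
$$\Pi_h\circ U=1-\zeta\Pi_h,\qquad u\circ U=-w,\qquad w\circ U=u-w+\pi i.$$
Hence $D\circ U=BD+\rho_0$, where $\rho_0$ and its transforms $\rho_k=\rho_0\circ U^k$ are
\begin{align*}
\rho_0&=2\zeta\Pi_h-cu-1-\pi ic,\\
\rho_1&=-2\zeta^2\Pi_h+cw+i\sqrt3-\pi ic,\\
\rho_2&=-2\Pi_h+c(u-w)+1 .
\end{align*}
Applying $U$ three times gives $(1-B^3)D=B^2\rho_0+B\rho_1+\rho_2$. As $r\to\infty$, the functions $D$, $\Pi_h$ and $w$ tend to zero, while $u\to-\infty$. Therefore
$$c(1-B^2)=0,\qquad 1-B^2+i\sqrt3\,B-\pi ic\,B(B+1)=0 .$$
The second equation excludes $B=-1$. If $B=1$ it gives $c=\sqrt3/2\pi$. In all other cases $c=0$, and then $B=\zeta$ or $B=\zeta^2$.

Each pair $(B,c)$ admits at most one $D$. Indeed, by Eq.~(\ref{DS}) the difference of two solutions has an absolute value that is invariant under $S$ and $T$, and it tends to zero as $\operatorname{Im}\tau\to\infty$. It vanishes by the maximum principle.

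The pairs $(\zeta,0)$ and $(\zeta^2,0)$ are realized by $G=\Pi_h$ and $G=\Pi_h^2$. For $G=\Pi_{h\bar v}$, condition (a) was recalled in Section 2. To check (b), take $c=\sqrt3/2\pi$ and $k=(\lambda(1-\lambda))^{2/3}$. Eq.~(\ref{watts}) gives
$$\Big(k\frac d{d\lambda}\Big)^2D=\frac c3\Big(\frac{\lambda^2}{1-\lambda}\Big)^{2/3}.$$
Since $\lambda^2/(1-\lambda)$ is invariant under $T$ and has no zeros, the right side is an even block of dimension $4/3$. By Eq.~(\ref{cardy}), $k\,d/d\lambda$ is proportional to $d/d\Pi_h$. Both $D$ and $k\,dD/d\lambda$ vanish at $\lambda=0$. Two integrations with respect to $\Pi_h$ therefore show that $D$ is an even block of dimension $4/3+2/3=2$. \hfill$\Box$

\medskip
We turn to polygons. The guide is that $T$, which changes the sign of $\hat q$, is the exchange of two neighboring corners. Let {\it wall $i$} be the set $x_1<\dots<x_i=x_{i+1}<\dots<x_{2N}$. Near it we write $z=x_{i+1}-x_i$, and we write $x^{(i)}$ for $x$ with $x_i$ and $x_{i+1}$ exchanged.

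A function on $X_N$ is an {\it even block of exponent $s$ at wall $i$} if, near each point of the wall, it equals $z^s$ times a holomorphic function invariant under $x\mapsto x^{(i)}$. We allow this function to vanish on the wall, so a block of exponent $s+2$ is also one of exponent $s$.

A function on $X_N$ is {\it admissible of weight $w$} if it is real analytic, has weight $w$, and for fixed real $x_2<\dots<x_{2N}$ extends holomorphically in $x_1$ to $\mathbb C\setminus[x_2,\infty)$.

\medskip\noindent{\bf Theorem 2.} {\it Let $N\ge2$ and $s>0$. Let $\Pi_\alpha$, indexed by link patterns, be admissible functions of weight $0$ with $\sum_\alpha\Pi_\alpha=1$. Take $n=1$, and suppose that at each wall $i$

{\rm(a)} $\Pi_\alpha$ is an even block of exponent $s$ whenever $\{i,i+1\}\notin\alpha$;

{\rm(b)} $\sum_{\alpha:\,e_i\alpha=\beta}\Pi_\alpha$ is an even block of exponent $0$ whenever $\{i,i+1\}\in\beta$.

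\noindent Then $s=1/3$, and the $\Pi_\alpha$ are the crossing probabilities of critical percolation. Conversely, those probabilities have all these properties.}

\medskip
Condition (a) concerns the patterns that become improbable as the side between $x_i$ and $x_{i+1}$ shrinks. The sum in (b) is the probability of a given pattern for the other corners when these two are joined outside the polygon.

For $N=2$, condition (b) is automatic, since the sum is $1$. If $\Pi(r)$ is an even conformal block of positive dimension with $\Pi(1/r)=1-\Pi(r)$, then $\Pi$ and $1-\Pi$ satisfy the remaining hypotheses. (When $x_1$ ranges over the cut plane, $\lambda$ avoids $(-\infty,0]\cup[1,\infty)$, so $\tau$ is holomorphic in $x_1$.) Thus Theorem 1 of [6] is contained in the case $N=2$.

To state the underlying classification, let $V$ be a finite-dimensional space with projections $p_1,\dots,p_{2N-1}$. We call an admissible $F:X_N\to V$ a {\it form with exponents $(s_0,s_1)$} if, at each wall $i$, $p_iF$ and $(1-p_i)F$ are even blocks of exponents $s_0$ and $s_1$. Continuation along $z\mapsto e^{\pm\pi i}z$ then multiplies $F$ by
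\begin{equation}\label{T}
T_i^\pm=e^{\pm\pi is_0}p_i+e^{\pm\pi is_1}(1-p_i).
\end{equation}
This is the modular transformation law for polygons. (See [18] for conformal blocks as vector modular forms of mapping class groups.)

Suppose $8/\kappa\notin\mathbb Z$, so that $n\ne0$. For real $d$, let $\mathcal F_d(\kappa)$ be the space of $M_N$-valued forms with
$$\text{weight }h+\frac{1-d}2,\qquad p_i=\frac{e_i}n,\qquad\text{exponents }\Big(-2h,\frac2\kappa\Big).$$

\medskip\noindent{\bf Theorem 3.} {\it Let $N\ge1$, $0<\kappa<8$ and $8/\kappa\notin\mathbb Z$. Then $\mathcal F_d(\kappa)=0$ unless $d$ is a nonnegative integer, in which case
$$\mathcal F_d(\kappa)\cong\big(\mathbb S_{(N,N)}(\operatorname{Sym}^d\mathbb C^2)\big)^{SL_2}.$$
Here $\mathbb S_{(N,N)}$ is the Schur functor of the partition $(N,N)$. The space $\mathcal F_1(\kappa)$ is one-dimensional and is spanned by $Z$.}

\medskip
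In particular, the differential equations (\ref{bpz}) follow from the transformation law and the exponents. The range of $\kappa$ includes the values $3$, $16/3$ and $24/5$ associated with Ising spins, Ising clusters and three-state Potts clusters.

We end this section with two lemmas on forms.

\medskip\noindent{\bf Lemma 1.} {\it Let $F$ be a form of weight $w$. Fix $x_2<\dots<x_{2N}<b$, put $x_{2N+1}=\infty$, and let $g(t)$ be the extension of $F(t,x_2,\dots,x_{2N})$ to the cut plane.

{\rm(a)} For $2\le k\le2N$, $g$ continues analytically from the half plane $\pm\operatorname{Im}t>0$ across $(x_k,x_{k+1})$. Its values there are
$$T_1^\mp\cdots T_{k-1}^\mp\,F(x_2,\dots,x_k,t,x_{k+1},\dots,x_{2N}).$$

{\rm(b)} For large $|t|$, $g(t)=(b-t)^{-2w}g_0(1/(b-t))$ with $g_0$ holomorphic at $0$.

{\rm(c)} If both exponents are nonnegative integers, $g$ is a polynomial of degree at most $-2w$. It vanishes unless $-2w$ is a nonnegative integer.}

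\medskip\noindent{\it Proof.} We use induction on $k$, starting from the interval $(-\infty,x_2)$. Just to the left of $x_k$, the boundary values of $g$ are a constant matrix times $F$, evaluated near wall $k-1$. The block expansions continue this function through a half disc about $x_k$, where it equals $g$ by the identity theorem. By Eq.~(\ref{T}) this gives the stated values just to the right of $x_k$. The stated expression is real analytic on the whole interval, so it extends to a complex neighborhood that meets the half plane in a connected set. It equals $g$ there, which proves (a).

For (b), apply the covariance with $\varphi(t)=1/(b-t)$. This gives the formula for large negative $t$, with $g_0(t)$ a constant multiple of $F(t,\varphi(x_2),\dots,\varphi(x_{2N}))$. The latter is analytic at $0$, because $0<\varphi(x_2)$. The identity theorem gives the formula for all large $t$ in the cut plane.

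In case (c), $T_i^+=T_i^-$ and the blocks are holomorphic at the walls. Hence $g$ is entire, and the claim follows from (b). \hfill$\Box$

\medskip\noindent{\bf Lemma 2.} {\it Let $V$ be a finite-dimensional representation of the symmetric group $S_{2N}$, and let $P_i$ denote the action of $(i,i+1)$. Let $v:X_N\to V$ be admissible of weight $-d/2$. Suppose $v$ extends holomorphically across each wall $i$, with $v(x^{(i)})=P_iv(x)$. Then $v$ is an $S_{2N}$-equivariant polynomial of degree at most $d$ in each variable. It vanishes unless $d$ is a nonnegative integer.}

\medskip\noindent{\it Proof.} The hypothesis says that $v$ is a form with $p_i=(1+P_i)/2$ and exponents $(0,1)$, so that $T_i^\pm=P_i$. Lemma 1(c) gives the last assertion. Extend $v$ by equivariance to all real $x$ with distinct coordinates. By Lemma 1(a), the polynomial $g(t)$ agrees with this extension on every interval. By equivariance, $v$ is therefore a polynomial of degree at most $d$ in each variable when the others are fixed. Lagrange interpolation, with disjoint sets of $d+1$ nodes for the different variables, shows that $v$ is a polynomial. \hfill$\Box$

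\section{The Knizhnik--Zamolodchikov Equation}

Our plan is to write every form as an invertible matrix times a polynomial. The matrix comes from the Knizhnik--Zamolodchikov equation [19]. Its connection with Eq.~(\ref{bpz}), by setting isospin variables equal to positions, is due to Furlan, Ganchev, Paunov and Petkova [20]. Its Temperley--Lieb monodromy goes back to Tsuchiya and Kanie [21], and Frobenius expansions for SLE partition functions are given in [16]. We derive what we need directly, because we need it in the basis $Z_\alpha$ and at $\kappa=6$, where $M_N$ is reducible. Throughout, $a>1/4$ and $4a\notin\mathbb Z$.

Let $W_N$ be the space of polynomials in $y_1,\dots,y_{2N}$ of weight $-1/2$ and of degree at most one in each variable. This is the space of $SL_2$ invariants in $(\mathbb C^2)^{\otimes2N}$. It has dimension $C_N$, and is spanned by the products $\prod(y_k-y_j)$ over pairings. By Schur--Weyl duality it is the irreducible representation $(N,N)$ of $S_{2N}$ [22].

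Let $P_{jk}$ exchange $y_j$ and $y_k$, and put $\Omega_{jk}=2P_{jk}-1$. This is the scalar product of the Pauli matrices at sites $j$ and $k$, so $\sum_{k\ne j}\Omega_{jk}=-3$ on $W_N$. Write $x_{jk}=x_j-x_k$. The system
\begin{equation}\label{kz}
\partial_j\Psi=a\sum_{k\ne j}\frac{\Omega_{jk}}{x_{jk}}\,\Psi,\qquad\Psi:X_N\to W_N,
\end{equation}
is integrable [19], so its solution space $\mathcal K_N$ has dimension $C_N$. We put $\mathcal K_0=\mathbb C$. Solutions continue along all paths of distinct complex points. They also satisfy
$$\sum_j\partial_j\Psi=0,\qquad\sum_jx_j\partial_j\Psi=-3aN\Psi,\qquad\sum_jx_j^2\partial_j\Psi=-3a\sum_jx_j\Psi .$$
Hence they are admissible of weight $3a/2$.

We first describe the solutions near wall $i$. Use the coordinates $z$, $m=(x_i+x_{i+1})/2$ and the remaining variables $x'$. Write $P=P_{i,i+1}$ and $\Omega=2P-1$. The equation in $z$ has the form
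$$\partial_z\Psi=\Big(\frac{a\Omega}z+Q(z)\Big)\Psi,\qquad Q(-z)=-PQ(z)P,$$
with $Q$ holomorphic. The eigenvalues $a$ and $-3a$ of $a\Omega$ do not differ by an integer. Frobenius theory ([23], Chapter 4) therefore gives a unique holomorphic matrix $H(z,m,x')$, equal to $1$ at $z=0$, such that $Hz^{a\Omega}$ is a fundamental solution. By uniqueness, $H(-z)=PH(z)P$. Every $\Psi\in\mathcal K_N$ can thus be written
\begin{equation}\label{loc}
\Psi=\Psi_++\Psi_-,\qquad\Psi_+=z^aHc_+,\qquad\Psi_-=z^{-3a}Hc_-,
\end{equation}
where $c_\pm$ depend only on $(m,x')$ and $Pc_\pm=\pm c_\pm$. The same holds near complex configurations in which only $x_i$ and $x_{i+1}$ coincide.

If $t$ is $m$ or one of the $x'$, Eq.~(\ref{kz}) reads $\partial_t\Psi=R_t(z)\Psi$. Here $R_t$ is holomorphic and $R_t(0)$ commutes with $P$. For $c=c_++c_-$ we find
$$\partial_tc=z^{-a\Omega}H^{-1}(R_tH-\partial_tH)z^{a\Omega}c .$$
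The left side is independent of $z$. Since $4a\notin\mathbb Z$, the terms of order $z^0$ give $\partial_tc=R_t(0)c$. By dimension, every solution of this limiting system comes from some $\Psi$. As the system commutes with $P$, both $\Psi_+$ and $\Psi_-$ lie in $\mathcal K_N$.

Being antisymmetric, $c_-$ equals $(y_{i+1}-y_i)\psi$, with $\psi\in W_{N-1}$ a polynomial in the other $y$'s. Such a product is annihilated by $\Omega_{ik}+\Omega_{i+1,k}$ for all $k\ne i,i+1$. The limiting system therefore says that $\psi$ is independent of $m$ and lies in $\mathcal K_{N-1}$. We define
$$E_i\Psi=n\Psi_-,\qquad L_i\Psi=\frac{\mu_N}{\mu_1}\,\psi,\qquad\mu_N=1-2a(N+1).$$
Note that $\mu_N\ne0$ for $N\ge1$, because $a>1/4$.

\medskip\noindent{\bf Lemma 3.} {\it We have $L_iE_i=nL_i$ and $L_{i\pm1}E_i=L_i$. For $|i-j|\ge2$ we have $L_jE_i=E_{i'}L_j$, where $i'=i$ if $i<j$ and $i'=i-2$ if $i>j$.}

\medskip\noindent{\it Proof.} The first identity is immediate. For the others we use a version of Kauffman's bracket calculation [24]. Let $\sigma_i^\pm\Psi$ be obtained by continuing $\Psi$ along $z\mapsto e^{\pm\pi i}z$ and applying $P$. It is again a solution, since Eq.~(\ref{kz}) is symmetric under simultaneous permutations of $x$ and $y$. With $A=e^{\pi ia}$, Eq.~(\ref{loc}) shows that $\sigma_i^\pm$ multiplies $\Psi_+$ by $A^{\pm1}$ and $\Psi_-$ by $-A^{\mp3}$. Since $n=-A^2-A^{-2}$,
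\begin{equation}\label{sig}
\sigma_i^\pm=A^{\pm1}+A^{\mp1}E_i,\qquad\sigma_i^+\sigma_i^-=1 .
\end{equation}
If $|i-j|\ge2$, we can exchange $x_i$ and $x_{i+1}$ while staying close to wall $j$. The coefficient $c_-$ at that wall is then continued by the limiting system. Hence $L_j\sigma_i^\pm=\sigma_{i'}^\pm L_j$, which gives the last identity.

Now keep $z$ small and fixed, and move the pair $x_i,x_{i+1}$ past $x_{i+2}$, either above or below it. After relabeling, this path acts as $\sigma_i^\pm\sigma_{i+1}^\pm$ and takes wall $i$ to wall $i+1$. It does not change $\psi$, which is independent of $m$. Thus $L_{i+1}\sigma_i^\pm\sigma_{i+1}^\pm=L_i$, or $L_{i+1}\sigma_i^\pm=L_i\sigma_{i+1}^\mp$. By Eq.~(\ref{sig}),
$$L_{i+1}E_i-L_i=A^{\pm2}(L_iE_{i+1}-L_{i+1})$$
for both signs. Since $A^4\ne1$, both sides vanish. \hfill$\Box$

\medskip
Let $J$ denote the substitution $y=x$, and put $\Delta=\prod_{j<k}(x_k-x_j)$. Then $\Delta$ has weight $-(2N-1)/2$, and $\Delta/z$ is symmetric and nonzero near each wall.

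\medskip\noindent{\bf Lemma 4.} {\it The map $J$ is an isomorphism from $\mathcal K_N$ to $\mathcal S_N$, and
\begin{equation}\label{lim}
\lim_{z\to0}z^{2h}J\Psi=JL_i\Psi .
\end{equation}
For $N\ge1$, a solution annihilated by all the $L_i$ is zero.}

\medskip\noindent{\it Proof.} Put $\Phi=\Delta^{-a}\Psi$ and $U=J\Phi$. Eq.~(\ref{kz}) becomes
$$\partial_j\Phi=-2a\sum_{k\ne j}\frac{1-P_{jk}}{x_{jk}}\,\Phi .$$
Write $d_j=\partial/\partial y_j$, so that $d_j^2=0$ on $W_N$. For $f\in W_N$,
$$(1-P_{jk})f=(y_j-y_k)\,\delta_{jk}f,\qquad\delta_{jk}=d_j-d_k+(y_j-y_k)d_jd_k,$$
and $\delta_{jk}f$ is independent of $y_j$ and $y_k$. Since $f$ is translation invariant and homogeneous of degree $N$,
$$\sum_{k\ne j}d_jd_kf=0,\qquad\sum_{k\ne j}\delta_{jk}f=2Nd_jf-(N-1)d_jf=(N+1)d_jf .$$
It follows that
\begin{equation}\label{first}
\partial_jU=J(\partial_j\Phi+d_j\Phi)=\mu_N\,Jd_j\Phi .
\end{equation}
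Differentiating again,
$$\partial_j^2U=\mu_NJd_j\partial_j\Phi=-2a\mu_N\sum_{k\ne j}\frac{J\delta_{jk}\Phi}{x_{jk}}=-2a\sum_{k\ne j}\frac{\partial_jU-\partial_kU}{x_{jk}} .$$
This is Eq.~(\ref{bpz}) for $J\Psi=\Delta^aU$. Indeed, on substituting in Eq.~(\ref{bpz}), the terms containing derivatives of $U$ give $1/a$ times the equation just found. Of the remaining terms, the double poles cancel because $2h=3a-1$, and the others cancel because
$$\frac1{x_{jk}x_{jl}}+\frac1{x_{kj}x_{kl}}+\frac1{x_{lj}x_{lk}}=0 .$$

The weight of $J\Psi$ is $3a/2-1/2=h$. For the growth bound, use the gaps $\ell_k=x_{k+1}-x_k$ as coordinates. Eq.~(\ref{kz}) gives $\|\partial\Psi/\partial\ell_k\|\le\mathrm{const}\,\|\Psi\|/\ell_k$, and we integrate this one gap at a time. Hence $J\Psi\in\mathcal S_N$.

Next, $z^{2h}J\Psi_+=O(z^{4a-1})$ tends to zero. The function $J(Hc_-)$ is holomorphic and odd in $z$, so $J\Psi_-=z^{1-3a}(\gamma+O(z^2))$ for some $\gamma(m,x')$. Apply Eq.~(\ref{first}) to $\Psi_-$, with $\partial_z=(\partial_{i+1}-\partial_i)/2$. The terms of order $z^{-4a}$ give $(1-4a)\gamma=\mu_NJ\psi$. This is Eq.~(\ref{lim}).

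Suppose all $L_i\Psi$ vanish. By Eq.~(\ref{loc}), $\Phi$ then extends holomorphically across each wall, with $\Phi(x^{(i)})=P_{i,i+1}\Phi(x)$. Its weight $a(N+1)$ is positive, so $\Phi=0$ by Lemma 2. Together with Eq.~(\ref{lim}) and induction on $N$, this shows that $J$ is injective. It is onto by (A). \hfill$\Box$

\medskip
We may now define $\Psi_\alpha=J^{-1}Z_\alpha$, a basis of $\mathcal K_N$. Put $\mathbf\Psi_N=\sum_\alpha\Psi_\alpha\otimes\alpha$. The operators $E_i$ and $L_i$ act on the first factor, and $e_i$ acts on the second.

\medskip\noindent{\bf Lemma 5.} {\it $E_i\mathbf\Psi_N=e_i\mathbf\Psi_N$.}

\medskip\noindent{\it Proof.} Let $\iota_j:M_{N-1}\to M_N$ insert the link $\{j,j+1\}$. Eqs.~(\ref{asy}) and (\ref{lim}) give $L_j\mathbf\Psi_N=\iota_j\mathbf\Psi_{N-1}$. The definition of $e_i$ gives
$$e_i\iota_i=n\iota_i,\qquad e_i\iota_{i\pm1}=\iota_i,\qquad e_i\iota_j=\iota_je_{i'}\quad(|i-j|\ge2).$$
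These are the same relations as in Lemma 3. Using induction on $N$ in the third case, we obtain
$$L_jE_i\mathbf\Psi_N=e_i\iota_j\mathbf\Psi_{N-1}=L_je_i\mathbf\Psi_N$$
for every $j$. The last assertion of Lemma 4 completes the proof. \hfill$\Box$

\section{Uniqueness}

\noindent{\it Proof of Theorem 3.} Define $Y(x):W_N^*\to M_N$ by
$$Y(x)v=\sum_\alpha\langle v,\Psi_\alpha(x)\rangle\,\alpha .$$
This is a fundamental matrix of Eq.~(\ref{kz}), so it is invertible, and remains so under continuation. Hence $F=Yv$ is admissible of weight $h+(1-d)/2$ if and only if $v$ is admissible of weight $-d/2$.

We next translate the conditions at wall $i$. Let $c_\alpha(m,x')$ be the coefficient $c_++c_-$ of $\Psi_\alpha$ in Eq.~(\ref{loc}), and put $Cu=\sum_\alpha\langle u,c_\alpha\rangle\alpha$. The map $C$ is holomorphic, invertible and independent of $z$. Write $u=H^{\mathsf T}v$ and $u_\pm=\frac12(1\pm P)u$. Lemma 5 gives
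\begin{equation}\label{split}
\frac{e_i}nF=z^{-3a}Cu_-,\qquad\Big(1-\frac{e_i}n\Big)F=z^aCu_+ .
\end{equation}
Now $-2h=1-3a$. So $F$ has the required exponents exactly when $u_-$ and $u_+$ extend holomorphically across the wall, as an odd and an even function of $z$ respectively. Since $H(-z)=PH(z)P$, this is equivalent to $v$ extending holomorphically with $v(x^{(i)})=Pv(x)$.

By Lemma 2, $F\mapsto Y^{-1}F$ therefore identifies $\mathcal F_d(\kappa)$ with the equivariant $W_N^*$-valued polynomials of weight $-d/2$ and of degree at most $d$ in each variable. There are none but zero unless $d$ is a nonnegative integer. For such $d$, the polynomials of degree at most $d$ in one variable carry the representation $\operatorname{Sym}^d\mathbb C^2$, and the weight condition is $SL_2$ invariance. Thus
$$\mathcal F_d(\kappa)\cong\operatorname{Hom}_{S_{2N}}\big(W_N,(\operatorname{Sym}^d\mathbb C^2)^{\otimes2N}\big)^{SL_2},$$
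which is the space in the theorem.

For $d=1$ this is $\operatorname{Hom}_{S_{2N}}(W_N,W_N)$. By Schur's lemma it is spanned by the identity. The corresponding $v$ is the evaluation functional $\xi(x):f\mapsto f(x)$, and $Y\xi=Z$. \hfill$\Box$

\medskip
Schur's lemma here plays the part that the uniqueness of the cusp form $\eta^{24}$ plays in [6]. The description by polynomial invariants is analogous to that of genus two Siegel modular forms by covariants of binary sextics [25].

\medskip\noindent{\it Proof of Theorem 2.} Put $\Pi=\sum_\alpha\Pi_\alpha\alpha$. The components of $e_i\Pi$ are the sums in (b), and
$$(1-e_i)\Pi=\sum_{\alpha\not\ni\{i,i+1\}}\Pi_\alpha(\alpha-e_i\alpha),$$
where the vectors $\alpha-e_i\alpha$ are linearly independent. So (a) and (b) say that $\Pi$ is a form of weight $0$ with projections $e_i$ and exponents $(0,s)$. The converse assertion now follows from Theorem 3 at $\kappa=6$, together with (B). We prove the direct assertion in three steps.

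First, $s$ is not an integer. If it were, Lemma 1(c) would make $g$ constant. Since the $T_i^\pm$ are invertible, Lemma 1(a) would then show that $\Pi$ is independent of each variable. The constant $(1-e_i)\Pi$ is $O(z^s)$, hence zero, so $\Pi=e_1\Pi=e_2\Pi$. No pattern contains both $\{1,2\}$ and $\{2,3\}$. Thus $\Pi=0$, which contradicts $\sum\Pi_\alpha=1$.

Second, we determine $s$ modulo $2$, up to sign. Let $M'$ be the span of the values of $\Pi$. Suppose a linear functional $\ell$ vanishes on $M'$. Then $\ell(e_i\Pi)=-\ell((1-e_i)\Pi)$. At wall $i$ the left side is holomorphic, and the right side is $z^s$ times a holomorphic function. Both vanish near the wall, since $s\notin\mathbb Z$, and hence everywhere by analyticity. Therefore $e_iM'\subset M'$. In particular, $M'$ contains
$$e_1e_3\cdots e_{2N-1}\Pi=\Big(\sum_\alpha\Pi_\alpha\Big)\alpha_0=\alpha_0,$$
where $\alpha_0=\{\{1,2\},\{3,4\},\dots,\{2N-1,2N\}\}$.

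By Lemma 1(b) with $w=0$, the function $g$ is single-valued near infinity. Its two boundary values on $(x_{2N},\infty)$ thus agree for large $t$, and by analyticity on the whole interval. By Lemma 1(a), the products $T_1^\pm\cdots T_{2N-1}^\pm$ agree on $M'$. Hence
\begin{equation}\label{sphere}
T_1^+\cdots T_{2N-1}^+\alpha_0=T_1^-\cdots T_{2N-1}^-\alpha_0 .
\end{equation}
Put $B=e^{\pi is}$, so that $T_i^+=B+(1-B)e_i$, and let $\alpha_1=e_{2N-2}\alpha_0$. Using $e_{2N-1}\alpha_0=e_{2N-3}\alpha_0=e_{2N-3}\alpha_1=\alpha_0$, we find
$$T_{2N-3}^+T_{2N-2}^+T_{2N-1}^+\alpha_0=(1-B+B^2)\,\alpha_0+(B-B^2)\,\alpha_1 .$$
The remaining factors $T_j^+$, $j\le2N-4$, preserve the sum of the coefficients. They also leave intact the link $\{2N-1,2N\}$ of $\alpha_0$ and the link $\{2N-2,2N-1\}$ of $\alpha_1$. So on the left of Eq.~(\ref{sphere}), the patterns containing $\{2N-1,2N\}$ have total coefficient $1-B+B^2$. On the right, $B$ is replaced by $B^{-1}$. Equating the two gives
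$$(1-B^{-2})(1-B+B^2)=0 .$$
Since $s\notin\mathbb Z$, we conclude that $B=e^{\pm\pi i/3}$. As $s>0$, either $s=5/3+2k$ or $s=1/3+2k$, with $k$ a nonnegative integer.

Third, we apply Theorem 3. If $s=5/3+2k$, then $\Pi/\Delta$ is a form of weight $N-1/2$ with exponents $(-1,2/3)$. At $\kappa=3$ we have $n=1$ and $h=1/2$, so $\Pi/\Delta\in\mathcal F_{3-2N}(3)$. This space is zero for $N\ge2$, which is a contradiction.

Hence $s=1/3+2k$ and $\Pi\in\mathcal F_1(6)$. So $\Pi$ is a multiple of $Z$, and equals $Z$ because both sum to one. Finally, on wall $i$ the functional $\xi$ is invariant under $P$. It is also nonzero there, as one sees from a pairing that does not join $i$ to $i+1$. By Eq.~(\ref{split}), $(1-e_i)Z$ is then exactly of order $z^{1/3}$. Therefore $s=1/3$. \hfill$\Box$

\medskip
The formula $Z=Y\xi$ continues the percolation probabilities to the universal cover of the complex configuration space. There they transform under the braid group by $T_i^\pm=e_i+e^{\pm\pi i/3}(1-e_i)$. Their differential is a vector modular form with values in the subspace of $M_N$ of coefficient sum zero, which has dimension $C_N-1$. For $N=2$ it is a multiple of $f_1\,d\tau$. The fact that $\eta^4$ has no zeros also extends to polygons.

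\medskip\noindent{\bf Corollary.} {\it For $N\ge2$, the percolation crossing probabilities define an immersion of the $(2N-3)$-dimensional moduli space of polygons. The same holds for their continuation to the universal cover of the complex moduli space.}

\medskip\noindent{\it Proof.} Eq.~(\ref{first}) reads $\partial_j(\Delta^{-a}Z)=\mu_N\Delta^{-a}Y\partial_j\xi$. If $\sum t_j\partial_jZ=0$ at some point, then $\sum t_j\partial_j\xi$ is a multiple of $\xi$ there, because $Y$ is invertible and $\mu_N\ne0$. All ratios of elements of $W_N$ are then stationary in the direction $t$, wherever they are defined. These ratios include the cross-ratios, so $t$ is tangent to a M\"obius orbit. \hfill$\Box$

\medskip
We note finally that neither condition (b) nor the continuation in $x_1$ can be dropped from Theorem 2. For the first, take $N=4$ and
$$\alpha=\{\{1,8\},\{2,7\},\{3,6\},\{4,5\}\},\qquad\beta=\{\{1,8\},\{2,3\},\{4,5\},\{6,7\}\}.$$
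Subtracting $\epsilon Z_\alpha$ from $Z_\alpha$ and adding it to $Z_\beta$ preserves every hypothesis except (b). For the second, take $N=2$ and let $j$ be the modular invariant. The normalized integral of $\eta^4j/(j+1)$ from $r$ to infinity, together with its complement, satisfies every hypothesis except the continuation to the cut plane.

\begin{thebibliography}{99}
\bibitem{1} J. L. Cardy, J. Phys. A 25 (1992) L201.
\bibitem{2} G. M. T. Watts, J. Phys. A 29 (1996) L363.
\bibitem{3} S. Smirnov, C. R. Acad. Sci. Paris S\'er. I 333 (2001) 239.
\bibitem{4} J. Dub\'edat, Probab. Theory Relat. Fields 134 (2006) 453.
\bibitem{5} P. Kleban, Crossing probabilities in critical 2-D percolation and modular forms, arXiv:cond-mat/9911070.
\bibitem{6} P. Kleban and D. Zagier, Crossing probabilities and modular forms, J. Stat. Phys. 113 (2003) 431.
\bibitem{7} N. Diamantis and P. Kleban, New percolation crossing formulas and second-order modular forms, arXiv:0905.1727.
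\bibitem{8} C. R. Strouse, Analogue of Cardy's formula on the 60-degree parallelogram: a modular approach, arXiv:2608.29425.
\bibitem{9} R. M. Ziff, J. Phys. A 28 (1995) 6479.
\bibitem{10} J. Cardy, Conformal invariance and percolation, arXiv:math-ph/0103018.
\bibitem{11} J. J. H. Simmons, P. Kleban and R. M. Ziff, Percolation crossing formulas and conformal field theory, arXiv:0705.1933.
\bibitem{12} C. Hongler and S. Smirnov, Critical percolation: the expected number of clusters in a rectangle, arXiv:0909.4490.
\bibitem{13} S. M. Flores and P. Kleban, A solution space for a system of null-state partial differential equations, Parts 1--4, Commun. Math. Phys. 333 (2015) 389, 435, 597, 669.
\bibitem{14} K. Kyt\"ol\"a and E. Peltola, Pure partition functions of multiple SLEs, arXiv:1506.02476.
\bibitem{15} H. Wu, Hypergeometric SLE: conformal Markov characterization and applications, arXiv:1703.02022.
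\bibitem{16} Y. Feng, M. Liu, E. Peltola and H. Wu, Multiple SLEs for $\kappa\in(0,8)$: Coulomb gas integrals and pure partition functions, arXiv:2406.06522.
\bibitem{17} M. Liu, E. Peltola and H. Wu, Uniform spanning tree in topological polygons, partition functions for SLE(8), and correlations in $c=-2$ logarithmic CFT, arXiv:2108.04421.
\bibitem{18} T. Gannon, Conformal field theory and mapping class groups, arXiv:0710.1329.
\bibitem{19} V. G. Knizhnik and A. B. Zamolodchikov, Nucl. Phys. B 247 (1984) 83.
\bibitem{20} P. Furlan, A. Ch. Ganchev, R. Paunov and V. B. Petkova, Nucl. Phys. B 394 (1993) 665.
\bibitem{21} A. Tsuchiya and Y. Kanie, Adv. Stud. Pure Math. 16 (1988) 297.
\bibitem{22} W. Fulton and J. Harris, Representation Theory: A First Course (Springer, 1991).
\bibitem{23} E. A. Coddington and N. Levinson, Theory of Ordinary Differential Equations (McGraw-Hill, 1955).
\bibitem{24} L. H. Kauffman, Topology 26 (1987) 395.
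\bibitem{25} F. Cl\'ery, C. Faber and G. van der Geer, Covariants of binary sextics and vector-valued Siegel modular forms of genus two, arXiv:1606.07014.
\end{thebibliography}

\end{document}
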